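# The Brezis–Nguyen functionals without monotonicity: Γ-convergence, compactness and the critical decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brezis and Nguyen asked whether their non-local, non-convex functionals Γ-converge to a multiple of the total variation when the interaction law is not monotone. This was known only in dimension one. We prove it in every dimension and for every Sobolev exponent p. We show that the limit is nonzero exactly when a Poincaré inequality and a compactness theorem hold, and we prove the corresponding critical Sobolev inequality. We also find the sharp decay exponent: for a law comparable to $t^{-\beta}$ at infinity, the Γ-limit in $L^q$ is nonzero if and only if $\beta\le q(p-1)$.

## 1. Introduction

Fix $d\ge1$ and $p,q\in[1,\infty)$. Throughout, $\varphi:\mathbb R\to[0,B]$ is an even, bounded Borel function with
$$\varphi(0)=0,\qquad I(\varphi):=\int_0^\infty\varphi(t)\,t^{-1-p}\,dt<\infty .$$
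For $\delta>0$ put $\varphi_\delta(t)=\delta^p\varphi(t/\delta)$ and
$$\Lambda_\delta(u,\Omega)=\int_\Omega\int_\Omega\frac{\varphi_\delta(u(y)-u(x))}{|y-x|^{d+p}}\,dx\,dy .$$
Let $F(u,\Omega)=\int_\Omega|\nabla u|^p$. This means the total variation if $p=1$, and it is $+\infty$ if $\nabla u$ is not in $L^p$ (for $p=1$, not a finite measure). Let $\gamma=\int_{S^{d-1}}|\sigma_1|^p\,d\sigma$, with counting measure on $S^0$. We always use real-valued Borel representatives.

### Previous results

For $\varphi=\mathbf 1_{\{|t|>1\}}$, Bourgain and Nguyen [5] used $\Lambda_\delta$ to characterize Sobolev spaces. Nguyen proved Γ-convergence [6], as well as a Poincaré inequality and compactness [7]. Antonucci, Gobbino, Migliorini and Picenni [8] computed the constant in the Γ-limit.

Brezis and Nguyen considered general bounded, piecewise continuous laws with $\varphi(t)=O(t^{p+1})$ at $0$, normalized by $\gamma I(\varphi)=1$. For **non-decreasing** $\varphi$, they proved that $\Lambda_\delta$ Γ-converges in $L^p$ to $KF$ with $0<K\le1$. See [2] for $p=1$, together with compactness, and [3] for $p>1$. They posed the following question.

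> **Open Problem 1 of [2]** ($p=1$). Drop the monotonicity of $\varphi$. Is it true that $\Lambda_\delta$ Γ-converges in $L^1(\Omega)$ either to $KF$, with $K\in(0,1]$ independent of $\Omega$, or to $0$?

In [4] they proved this for $d=1$ and all $p\ge1$, and left $d>1$ open. They noted there that $K=0$ if $\varphi$ has compact support and $K>0$ if $\liminf_{t\to\infty}\varphi(t)>0$. They also asked for a natural weaker condition at infinity that ensures $K>0$.

Recent work [9–12] establishes lower bounds, Poincaré inequalities and Γ-limits for the related Brezis–Seeger–Van Schaftingen–Yung functionals. Those integrands are again monotone in $|u(y)-u(x)|$. To my knowledge, [4] is the best previous result on both questions.

### New results

A *profile* is a Borel function $w\in L^q_{\rm loc}(\mathbb R)$ such that, for some $L>0$, $w(x+L)=w(x)+L$ for all $x$. Define
$$\omega_w(h)=\frac1L\int_0^L\varphi(w(x+h)-w(x))\,dx,\qquad \mathcal E(w)=\int_0^\infty\frac{\omega_w(h)}{h^{1+p}}\,dh,$$
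$$\kappa=\kappa_{p,q}(\varphi)=\inf\{\mathcal E(w): w\text{ is a profile}\}.$$
The profile $w(x)=x$ shows that $0\le\kappa\le I(\varphi)$.

**Theorem 1.** *Let $\Omega$ be $\mathbb R^d$ or a bounded Lipschitz domain. As $\delta\to0$, $\Lambda_\delta(\cdot,\Omega)$ Γ-converges in $L^q(\Omega)$ to $\gamma\kappa F(\cdot,\Omega)$, with the convention $0\cdot\infty=0$.*

The case $p=q=1$ answers Open Problem 1 affirmatively, with $K=\kappa/I(\varphi)$. The case $q=p$ extends [4] to all dimensions. The ratio $\kappa/I(\varphi)$ does not depend on $d$.

Below, $u_U$ denotes the mean of $u$ over $U$.

**Theorem 2.** *Let $\Omega$ be a bounded Lipschitz domain. The following are equivalent.*

(a) *$\kappa>0$.*

(b) *There is $C$ such that $\|u-u_\Omega\|_{L^p(\Omega)}^p\le C(\Lambda_\delta(u,\Omega)+\delta^p)$ for all $u\in L^q(\Omega)$ and all $\delta>0$.*

(c) *If $\delta_n\to0$, $u_n\in L^q(\Omega)$ and $\sup_n\big(\|u_n\|_{L^1}+\Lambda_{\delta_n}(u_n,\Omega)\big)<\infty$, then $(u_n)$ is relatively compact in $L^p(\Omega)$.*

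*If these hold and $1\le p<d$, then (b) also holds with the norm of $L^{p^*}(\Omega)$, where $p^*=dp/(d-p)$.*

Sobolev-type inequalities for $\varphi=\mathbf 1_{\{|t|>1\}}$ and $1<p<d$ were considered in [7]. I do not know an earlier proof at the endpoint $p=1$, even for that law.

**Theorem 3.**

(a) *Let $p>1$ and $T>0$. Suppose that $\varphi\ge\psi$ on $[T,\infty)$, where $\psi$ is positive and non-increasing and*
$$\int_T^\infty\psi(t)\,t^{q(p-1)}\,\frac{dt}t=\infty .$$
*Then $\kappa\ge c_p\,\psi(2T)\,T^{-p}>0$.*

(b) *If $\varphi(t)=O(t^{-\beta})$ at infinity for some $\beta>q(p-1)$, then $\kappa=0$.*

(c) *Let $p=1$. If $\liminf_{H\to\infty}\frac1H\int_0^H\varphi=0$, then $\kappa=0$. If $\liminf_{t\to\infty}\varphi(t)>0$, then $\kappa>0$.*

The last assertion is the known case. Together, the three parts show that if $\varphi(t)\asymp t^{-\beta}$ at infinity with $\beta\ge0$, then
$$\kappa>0\iff\beta\le q(p-1).$$
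Part (a) supplies the weaker condition requested in [4] for $p>1$. Part (c) shows that for $p=1$ the condition of [4] is necessary whenever $\varphi$ has a limit at infinity.

The Γ-limit can therefore depend on the topology. For $p=2$ and $\varphi(t)=\min(|t|^3,t^{-2})$, it is a positive multiple of the Dirichlet energy in $L^2$, and it is identically zero in $L^1$.

### Method

Without monotonicity, truncating $u$ or multiplying it by a cut-off can make the energy infinite. The compactness method of Lin, Yang, Yuan and Zhang [1] uses neither operation. It covers the domain by small Lipschitz cells, applies a local Poincaré inequality on each, and compares $u$ with a finite-rank averaging operator. We use this method in Section 4.

The local inequality it requires comes from Lemma 5, whose constant is asymptotically sharp. The same lemma therefore gives the Γ-liminf inequality. Recovery sequences are obtained by composing a smooth function with a randomly shifted and dilated profile, so no gluing in $\mathbb R^d$ is needed.

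## 2. A sharp local inequality

Freezing the end values of a one-dimensional function and stacking copies of it is an idea from [4]. We use it at fixed $\delta$.

**Lemma 4.** *Let $a<b$, and let $v\in L^q_{\rm loc}(\mathbb R)$ be constant on $(-\infty,a]$ and on $[b,\infty)$. Let $r,\delta>0$ and $P=b-a+r$. Then*
$$\kappa\,\frac{|v(b)-v(a)|^p}{P^{p-1}}\le\iint_{0<t-s<r}\frac{\varphi_\delta(v(t)-v(s))}{(t-s)^{1+p}}\,ds\,dt+\frac{BP\delta^p}{r^p}.\tag{1}$$

*Proof.* Since $\varphi$ is even, we may assume $H:=v(b)-v(a)>0$. Define $W=v$ on $[a-r,b)$ and extend it by $W(x+P)=W(x)+H$. Then $W=v$ on all of $[a-r,b+r]$.

The function $w(x)=\delta^{-1}W(\delta Px/H)$ is a profile with $L=H/\delta$. A change of variables gives
$$\kappa\,\frac{H^p}{P^{p-1}}\le\mathcal E(w)\,\frac{H^p}{P^{p-1}}=\int_{a-r}^b\int_0^\infty\frac{\varphi_\delta(W(x+h)-W(x))}{h^{1+p}}\,dh\,dx .$$
In the part $h<r$ we may replace $W$ by $v$. The part $h\ge r$ is at most $BP\delta^pr^{-p}$. ∎

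**Lemma 5.** *Let $U\subset\mathbb R^d$ be open, $u\in L^q(U)$, $h>0$ and $0<\eta\le1$. Let $A\subset U\times S^{d-1}$ be a set of finite measure $|A|$ such that the segment $[x,x+h\sigma]$ lies in $U$ for every $(x,\sigma)\in A$. Then*
$$\kappa\iint_A\frac{|u(x+h\sigma)-u(x)|^p}{h^p}\,dx\,d\sigma\le(1+2\eta)^p\Big[\Lambda_\delta(u,U)+B\Big(\frac{\delta}{\eta h}\Big)^p|A|\Big].\tag{2}$$

*Proof.* For $x\in U$ set
$$g(x,\sigma)=\int_{\{t>0:\ x+t\sigma\in U\}}\frac{\varphi_\delta(u(x+t\sigma)-u(x))}{t^{1+p}}\,dt .$$
Polar coordinates give $\iint_{U\times S^{d-1}}g=\Lambda_\delta(u,U)$.

For almost every $(x,\sigma)\in A$, the function $v(t)=u(x+t\sigma)$ belongs to $L^q(0,h)$. Extend it by $v(0)$ for $t<0$ and by $v(h)$ for $t>h$, and apply (1) with $r=\eta h$. Since $r\le h$, only three kinds of pairs $s<t$ contribute to the double integral:

- Pairs with $0<s<t<h$ contribute at most $\int_0^hg(x+s\sigma,\sigma)\,ds$.
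- Pairs with $-r<s<0<t<h$ contribute at most $r\,g(x,\sigma)$, because $v(s)=u(x)$ and $t-s\ge t$.
- Pairs with $0<s<h<t<h+r$ likewise contribute at most $r\,g(x+h\sigma,-\sigma)$.

The integral over $A$ of the sum of these terms is at most $(1+2\eta)h\,\Lambda_\delta(u,U)$. Integrate (1) over $A$, use $P=(1+\eta)h$, and multiply by $(1+\eta)^{p-1}/h$. This gives (2). ∎

## 3. Proof of Theorem 1

### The lower bound

We may assume $\kappa>0$. Let $\delta_n\to0$ and $u_n\to u$ in $L^q(\Omega)$. After passing to a subsequence, we may assume that $u_n\to u$ almost everywhere and that $\Lambda_{\delta_n}(u_n,\Omega)$ converges to its lower limit $\Lambda_*<\infty$.

Take open sets $V'\Subset V\Subset\Omega$ and $0<h<\operatorname{dist}(V,\partial\Omega)$. Apply (2) to $u_n$ with $A=V\times S^{d-1}$. Let $n\to\infty$, using Fatou's lemma, and then let $\eta\to0$. We obtain
$$\kappa\int_{S^{d-1}}\int_V\frac{|u(x+h\sigma)-u(x)|^p}{h^p}\,dx\,d\sigma\le\Lambda_* .$$
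By Jensen's inequality, the same bound holds on $V'$ for a mollification $u*\rho_\varepsilon$ with $\varepsilon<\operatorname{dist}(V',\partial V)$. Letting $h\to0$ gives $\gamma\kappa F(u*\rho_\varepsilon,V')\le\Lambda_*$.

Now let $\varepsilon\to0$, use the lower semicontinuity of $F$, and let $V'$ exhaust $\Omega$. This yields $\gamma\kappa F(u,\Omega)\le\Lambda_*$.

### The upper bound

Let $f\in C_c^1(\mathbb R^d)$ and $0<\eta<1$. Let $w$ be a profile with period $L$ and $\mathcal E(w)<\infty$. Choose $z\in(0,L)$ and $\tau\in(1,1+\eta)$ uniformly and independently, and define
$$u_\delta^{z,\tau}(x)=\delta\big[w(z+\tau f(x)/\delta)-w(z)\big].$$

**Mean energy.** Averaging first over $z$ and then over $\tau$ gives
$$\mathbb E\,\Lambda_\delta(u_\delta^{z,\tau},\Omega)=\int_\Omega\int_\Omega\frac{\delta^p\,\chi\big((f(y)-f(x))/\delta\big)}{|y-x|^{d+p}}\,dx\,dy,\qquad \chi(t)=\frac1\eta\int_1^{1+\eta}\omega_w(\tau t)\,d\tau.\tag{3}$$
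The function $\chi$ is even, bounded by $B$, continuous away from $0$, and zero at $0$. For $t>0$,
$$\chi(t)=\frac1{\eta t}\int_t^{(1+\eta)t}\omega_w(s)\,ds\le\chi^*(t):=\frac2\eta\int_0^{2t}\omega_w(s)\,\frac{ds}s .$$
The majorant $\chi^*$ is non-decreasing and tends to $0$ at $0$, so $\chi$ is continuous everywhere. By Tonelli's theorem,
$$\int_0^\infty\frac{\chi^*(t)}{t^{1+p}}\,dt=\frac{2^{p+1}}{p\eta}\,\mathcal E(w),\qquad \int_0^\infty\frac{\chi(t)}{t^{1+p}}\,dt\le(1+\eta)^p\,\mathcal E(w).$$

Let $D=\Omega$ if $\Omega$ is bounded, and otherwise let $D$ be an open ball containing $\operatorname{supp}f$. The part of (3) with $x\notin D$ is $O(\delta^p)$. After the substitution $y=x+\delta t\sigma$, the remaining part is at most
$$\int_D\int_{S^{d-1}}\int_0^\infty\chi\Big(\frac{f(x+\delta t\sigma)-f(x)}\delta\Big)\frac{dt}{t^{1+p}}\,d\sigma\,dx .$$
The integrand is dominated by $\chi^*(\|\nabla f\|_\infty t)\,t^{-1-p}$ and converges to $\chi(t\,\nabla f(x)\cdot\sigma)\,t^{-1-p}$. Hence
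$$\limsup_{\delta\to0}\mathbb E\,\Lambda_\delta(u_\delta^{z,\tau},\Omega)\le(1+\eta)^p\gamma\,\mathcal E(w)F(f,\Omega).$$

**Mean distance.** The function $\zeta(x)=w(x)-x$ is periodic and locally in $L^q$, and
$$u_\delta^{z,\tau}-\tau f=\delta\big[\zeta(z+\tau f/\delta)-\zeta(z)\big].$$
This difference vanishes outside $\operatorname{supp}f$. Therefore $\mathbb E\|u_\delta^{z,\tau}-\tau f\|_{L^q}^q=O(\delta^q)$.

**Selection.** For each $\delta$, choose $(z,\tau)$ at which
$$\Lambda_\delta(u_\delta^{z,\tau},\Omega)+\delta^{-1/2}\|u_\delta^{z,\tau}-\tau f\|_{L^q}$$
does not exceed its mean. The resulting functions $u_\delta$ satisfy
$$\limsup_{\delta\to0}\|u_\delta-f\|_{L^q}\le\eta\|f\|_{L^q},\qquad \limsup_{\delta\to0}\Lambda_\delta(u_\delta,\Omega)\le(1+\eta)^p\gamma\,\mathcal E(w)F(f,\Omega).$$
Since $\eta$ and $w$ are arbitrary, the upper Γ-limit
$$\Lambda''(u)=\sup_{\varepsilon>0}\,\limsup_{\delta\to0}\,\inf_{\|v-u\|_{L^q(\Omega)}<\varepsilon}\Lambda_\delta(v,\Omega)$$
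satisfies $\Lambda''(f)\le\gamma\kappa F(f,\Omega)$.

The functional $\Lambda''$ is lower semicontinuous on $L^q(\Omega)$. If $\kappa=0$, it vanishes on a dense set and hence everywhere.

If $\kappa>0$, we use a standard approximation result. Every $u\in L^q(\Omega)$ with $F(u,\Omega)<\infty$ is the $L^q(\Omega)$-limit of functions $f_j\in C^1_c(\mathbb R^d)$ with $F(f_j,\Omega)\to F(u,\Omega)$. (Truncate to reduce to $u\in L^1\cap L^\infty$, and then use smooth approximation in $W^{1,p}$ or strict approximation in $BV$.) Thus $\Lambda''\le\gamma\kappa F$ everywhere. ∎

## 4. Proof of Theorem 2

### Necessity of (a)

Suppose $\kappa=0$. By Theorem 1, every function in $L^q(\Omega)$ has a recovery family whose energy tends to $0$. Applying (b) to the recovery family of a non-constant function gives a contradiction.

Next, choose $\delta_n<1/n$ and $u_n$ with
$$\|u_n-\sin(nx_1)\|_{L^q(\Omega)}+\Lambda_{\delta_n}(u_n,\Omega)\le1/n .$$
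No subsequence of $(u_n)$ converges in $L^1(\Omega)$, so (c) fails too.

From now on $\kappa>0$. Constants $C$ may depend on $d,p,B,\kappa,\Omega$, but not on $u$, $\delta$ or the scale $\ell$.

### The Poincaré inequality on cells

Let $U$ be a convex open set of diameter $\rho<\infty$, and let $u\in L^q(U)$. Apply (2) with $\eta=1$ and $A=\{(x,\sigma):x,\,x+h\sigma\in U\}$. Multiply by $h^{p+d-1}$ and integrate over $0<h<\rho$. This gives
$$\int_U\int_U|u(y)-u(x)|^p\,dx\,dy\le C\rho^d\big(\rho^p\Lambda_\delta(u,U)+\delta^p|U|\big).\tag{4}$$
In particular, finite energy implies $u\in L^p(U)$.

An *$M$-cell of size $\ell$* is an open set $U=\Phi((0,\ell)^d)$, where $\Phi$ is $M$-bi-Lipschitz. Composition with $\Phi$ does not change the values of $u$, so
$$\Lambda_\delta(u\circ\Phi,(0,\ell)^d)\le M^{3d+p}\Lambda_\delta(u,U).$$
With (4) and Jensen's inequality, this gives
$$\int_U|u-u_U|^p\le C_M\big(\ell^p\Lambda_\delta(u,U)+\delta^p|U|\big).\tag{5}$$

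### Finite-rank averaging

The decomposition lemma of [1, Section 2.2] gives the following statement, which is trivial for $d=1$.

> There are $M,N_0,\ell_0$, depending only on $\Omega$, such that for each $\ell=2^{-m}\ell_0$ with $m\ge1$, the domain $\Omega$ is a finite union of $M$-cells $U_i\subset\Omega$ of size $\ell$ with $\sum_i\mathbf 1_{U_i}\le N_0$.

The cells are cubes, or rigid images of sets $\{x'\in Q',\ 0<x_d-G(x')<\ell/2\}$, where $Q'$ is a cube of side $\ell$ in $\mathbb R^{d-1}$ and $G$ is uniformly Lipschitz.

As in [1], put $V_i=U_i\setminus\bigcup_{j<i}U_j$ and $E_\ell u=\sum_iu_{U_i}\mathbf 1_{V_i}$. Summing (5) over the cells gives
$$\|u-E_\ell u\|_{L^p(\Omega)}^p\le C\big(\ell^p\Lambda_\delta(u,\Omega)+\delta^p\big).\tag{6}$$

Let $(u_n)$ be as in (c). By (6), each $u_n$ lies in $L^p$, and $\limsup_n\|u_n-E_\ell u_n\|_{L^p}=O(\ell)$. For fixed $\ell$, the sequence $(E_\ell u_n)$ is bounded in a finite-dimensional space. Hence $(u_n)$ is totally bounded in $L^p(\Omega)$. This proves (c).

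For (b), fix one such covering. If $U_i\cap U_j\ne\emptyset$, then
$$|u_{U_i}-u_{U_j}|\le|U_i\cap U_j|^{-1/p}\big(\|u-u_{U_i}\|_{L^p(U_i)}+\|u-u_{U_j}\|_{L^p(U_j)}\big).$$
Since $\Omega$ is connected, any two cells are joined by a chain of overlapping cells. Thus (5) implies (b).

### The critical exponent

Let $1\le p<d$. By the same change of variables and chaining, it suffices to treat the unit cube $Q_0$, with $\Lambda_\delta(u,Q_0)<\infty$. Define the finite measure
$$\mu(A)=\int_A\int_{Q_0}\frac{\varphi_\delta(u(y)-u(x))}{|y-x|^{d+p}}\,dy\,dx .$$
Write $\operatorname{mo}(A)=|A|^{-1}\int_A|u-u_A|$ for the mean oscillation, and put $s=p^*/p>1$.

The usual truncation argument is unavailable. Instead we follow chains of heaviest dyadic cubes, in the spirit of [13], and use the sharp maximal function, as in [7].

**Step 1: a summable family.** For each dyadic cube $Q\subset Q_0$, fix a child $Q^+$ of largest $\mu$-measure, and put $\lambda(Q)=\mu(Q\setminus Q^+)$. If $m_1\ge m_2\ge\cdots$ are the measures of the children of $Q$, then
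$$\mu(Q)^s-\sum_im_i^s\ge(m_1+m_2)^s-m_1^s-m_2^s\ge(2^s-2)\,m_2^s\ge c\,\lambda(Q)^s .$$
The left side telescopes when summed over the dyadic cubes. Hence
$$\sum_Q\lambda(Q)^s\le C\mu(Q_0)^s.\tag{7}$$

**Step 2: oscillation on one cube.** Let $Q$ have side $\ell$. Set $Q^{(0)}=Q$, $Q^{(j+1)}=(Q^{(j)})^+$ and $A_j=Q^{(j)}\setminus Q^{(j+2)}$.

The set $A_j$ consists of $4^d-1$ congruent cubes. Since $d\ge2$, any two of them are joined within $A_j$ by a chain of cubes sharing faces. Applying (4) to the boxes formed by two adjacent cubes gives
$$\operatorname{mo}(A_j)\le C\big((2^{-j}\ell)^{1-d/p}\mu(A_j)^{1/p}+\delta\big).$$
The sets $A_j$, $A_{j+1}$ and $A_j\cap A_{j+1}$ have comparable volumes, so
$$|u_{A_j}-u_{A_{j+1}}|\le C\big(\operatorname{mo}(A_j)+\operatorname{mo}(A_{j+1})\big).$$
The $A_j$ cover $Q$ up to a null set. Therefore
$$\operatorname{mo}(Q)\le\frac2{|Q|}\int_Q|u-u_{A_0}|\le C\sum_{j\ge0}2^{-jd}\sum_{i\le j}\operatorname{mo}(A_i)\le C\sum_{j\ge0}2^{-jd}\operatorname{mo}(A_j).$$
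Since $d+1-d/p\ge1$, we conclude that
$$\operatorname{mo}(Q)\le C(\delta+b_Q),\qquad b_Q:=\ell^{1-d/p}\sum_{j\ge0}2^{-j}\mu(A_j)^{1/p}.$$

**Step 3: summation.** We have $(1-d/p)p^*=-d$ and $\mu(A_j)=\lambda(Q^{(j)})+\lambda(Q^{(j+1)})$. Jensen's inequality gives
$$|Q|\,b_Q^{p^*}\le C\sum_{j\ge0}2^{-j}\lambda(Q^{(j)})^s .$$
For each $j$, the map $Q\mapsto Q^{(j)}$ is injective. So (7) yields $\sum_Q|Q|\,b_Q^{p^*}\le C\mu(Q_0)^s$.

The dyadic sharp maximal function $u^\#(x)=\sup_{Q\ni x}\operatorname{mo}(Q)$ is at most $C\delta+C\big(\sum_Qb_Q^{p^*}\mathbf 1_Q\big)^{1/p^*}$. Thus
$$\|u^\#\|_{L^{p^*}(Q_0)}\le C\big(\delta+\Lambda_\delta(u,Q_0)^{1/p}\big).$$
The Fefferman–Stein inequality [14], in its standard local dyadic form, states that $\|u-u_{Q_0}\|_{L^r(Q_0)}\le C_{d,r}\|u^\#\|_{L^r(Q_0)}$ for $u\in L^1(Q_0)$ and $1<r<\infty$. Taking $r=p^*$ completes the proof. ∎

## 5. Proof of Theorem 3

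### Part (a)

Let $w$ be a profile with period $L$ and $\mathcal E(w)<\infty$. Put
$$m(t,h)=L^{-1}\big|\{x\in(0,L):|w(x+h)-w(x)|>t\}\big| .$$
For $k\ge0$ let $J_k=(2^{1-k}T,\,2^{2-k}T]$, and set
$$a_k=\int_{J_k}\frac{m(T,h)}{h^2}\,dh,\qquad e_k=\int_{J_k}\frac{\omega_w(h)}{h^2}\,dh .$$
The definition of $\mathcal E$ gives
$$\sum_{k\ge0}2^{k(p-1)}e_k\le(4T)^{p-1}\mathcal E(w).\tag{8}$$
Since $\varphi\ge\psi(t)$ on $[T,t]$, we also have
$$m(T,h)\le m(t,h)+\frac{\omega_w(h)}{\psi(t)}\qquad(t\ge T).\tag{9}$$

**Step 1: a lower bound for $\sum a_k$.** We use a dyadic counting argument in the spirit of [9]; see also [12]. Call an interval *bad* if the values of $w$ at its endpoints differ by more than $T$. Let $N(x,h)$ be the number of bad intervals among $[x,x+h]$ and all its dyadic subintervals.

If $N(x,h)<\infty$, repeatedly bisecting bad intervals partitions $[x,x+h]$ into at most $1+N(x,h)$ intervals, none of which is bad. So in all cases
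$$|w(x+h)-w(x)|\le T\,(1+N(x,h)).$$
The mean of $w(x+h)-w(x)$ over a period is $h$. Averaging in $x$ gives, for $h\in J_0$,
$$\frac h2\le h-T\le T\sum_{k\ge0}2^km(T,2^{-k}h).$$
Multiply by $h^{-2}$ and integrate over $J_0$ to obtain
$$\sum_{k\ge0}a_k\ge\frac{\log2}{2T}.\tag{10}$$

**Step 2: a recursion.** The triangle inequality gives $m(2T,h)\le2m(T,h/2)$. Use (9) with $t=2T$, multiply by $h^{-2}$, and integrate over $J_k$. This gives
$$a_k\le a_{k+1}+\frac{e_k}{\psi(2T)}.\tag{11}$$

**Step 3: $\liminf_k a_k=0$.** This is where $q$ enters. Let $T_k=8T\,2^{k/q}$ and $\zeta(x)=w(x)-x$. If $0<h\le4T$ and $|w(x+h)-w(x)|>T_k$, then $|\zeta(x)|$ or $|\zeta(x+h)|$ exceeds $T_k/4$. Since $\zeta$ is periodic and locally in $L^q$,
$$\sup_{0<h\le4T}m(T_k,h)=o(T_k^{-q})=o(2^{-k}).$$
We have $\int_{J_k}h^{-2}\,dh=2^k/(4T)$. So (9) with $t=T_k$ gives
$$a_k\le\frac{e_k}{\psi(T_k)}+o(1).$$
Because $\psi$ is non-increasing, the integral hypothesis implies $\sum_k2^{k(p-1)}\psi(T_k)=\infty$. Comparison with (8) shows that $\liminf_k e_k/\psi(T_k)=0$. Hence $\liminf_ka_k=0$.

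**Conclusion.** Iterating (11) and using Step 3 gives $\psi(2T)\,a_k\le\sum_{j\ge k}e_j$. Since $p>1$, we have $j+1\le C_p2^{j(p-1)}$. By (10) and (8),
$$\frac{\psi(2T)\log2}{2T}\le\sum_{j\ge0}(j+1)e_j\le C_p(4T)^{p-1}\mathcal E(w).$$
Taking the infimum over $w$ proves (a).

### Part (b)

The idea is to replace a jump by a cheap passage through arbitrarily large values. Since $\varphi$ is bounded, $\varphi(t)\le Ct^{-\beta}$ for all $t>0$. Choose $R\ge2$ so large that $\theta=R^{-q}/4$ satisfies
$$2\theta^{1-p}R^{-\beta}=2\cdot4^{p-1}R^{q(p-1)-\beta}<1 .$$

Construct a Cantor set in $[0,1]$ as follows. At step $k\ge1$, keep the two end subintervals of length $\theta^k$ of each remaining interval. Let $G_k$ be the union of the open intervals removed at step $k$, and let $G_0=\mathbb R\setminus(0,1)$. These sets cover $\mathbb R$ up to a null set, and
$$|G_k|\le(2\theta)^{k-1},\qquad\operatorname{dist}(G_j,G_k)\ge\theta^k\qquad(0\le j<k).$$

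For $H>0$, put $v=0$ on $(-\infty,0]$, $v=H$ on $[1,\infty)$, and $v=HR^k$ on $G_k$ for $k\ge1$. Set $v=0$ on the remaining null set. Since $2\theta R^q=1/2$, we have $v\in L^q_{\rm loc}$.

Apply (1) with $[a,b]=[0,1]$ and $r=\delta=1$. Pairs in the same $G_k$ at distance less than $1$ contribute nothing. For $j<k$, the values of $v$ on $G_j$ and $G_k$ differ by at least $HR^k/2$. Hence
$$2^{1-p}\kappa H^p\le2B+C\sum_{k\ge1}(2\theta)^{k-1}\theta^{-kp}(HR^k)^{-\beta}\le2B+C'H^{-\beta},$$
where $C'$ does not depend on $H$. Letting $H\to\infty$ gives $\kappa=0$.

### Part (c)

Let $p=1$. If $\varphi\ge c>0$ on some $[T,\infty)$, then $e_k\ge c\,a_k$. Estimates (8) and (10) hold for $p=1$ as well, and they give $\kappa\ge c\log2/(2T)>0$.

For the vanishing statement we use a logarithmic transition. Fix $\varepsilon>0$ and $H\ge2$, and put $X=e^{H/\varepsilon}$. Let
$$v(x)=0\ \ (x\le1),\qquad v(x)=\varepsilon\log x\ \ (1\le x\le X),\qquad v(x)=H\ \ (x\ge X).$$
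Apply (1) with $[a,b]=[1,X]$, $r=X-1$ and $\delta=1$. The error term equals $2B$, and three kinds of pairs $x<y$ contribute to the double integral.

For $1<x<y<X$, the substitution $y=xe^{t/\varepsilon}$ bounds the contribution by $H\,c(\varepsilon)$, where
$$c(\varepsilon)=\int_0^\infty\frac{\varphi(t)}{\big(2\varepsilon\sinh(t/(2\varepsilon))\big)^2}\,dt .$$
The denominator is at least $t^2$ and tends to infinity as $\varepsilon\to0$. So $c(\varepsilon)\to0$ by dominated convergence.

For $x<1<y<X$, the contribution is at most
$$\int_1^X\frac{\varphi(\varepsilon\log y)}{y-1}\,dy=\int_0^H\frac{\varphi(t)\,dt}{\varepsilon(1-e^{-t/\varepsilon})}\le\int_0^H\varphi(t)\Big(\frac1\varepsilon+\frac1t\Big)dt .$$

For $1<x<X<y$, it is at most
$$\int_1^X\frac{\varphi(\varepsilon\log(X/x))}{X-x}\,dx=\int_0^H\frac{\varphi(t)\,dt}{\varepsilon(e^{t/\varepsilon}-1)}\le\int_0^H\frac{\varphi(t)}t\,dt .$$

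Since $\int_0^H\varphi(t)\,t^{-1}dt\le I(\varphi)+B\log H$, dividing by $H$ gives
$$\kappa\le c(\varepsilon)+\frac1{\varepsilon H}\int_0^H\varphi(t)\,dt+O\Big(\frac{\log H}H\Big).$$
Let $H\to\infty$ along a sequence on which $H^{-1}\int_0^H\varphi\to0$, and then let $\varepsilon\to0$. This gives $\kappa=0$. ∎
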